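\documentclass[a4paper]{jpconf}
\usepackage{amsmath}

\begin{document}
\title{Study on Evaporative Cooling of Positronium through a Nanometre Slit for Bose-Einstein Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a way to bring positronium (Ps) to Bose-Einstein condensation without a laser. A silica cavity is cut by a narrow slit, and the zero-point energy in the slit acts as a trap depth which falls as the slit is opened. Three processes are treated analytically: (1) thermalization with the walls, (2) escape through the slit and (3) Ps\,-\,Ps scatterings which resupply the escaping atoms. For $4\times10^3$ atoms in a 100\,nm cube, laser cooling was predicted to give the transition after about 400\,ns and a condensate fraction of more than 30\%. From the same initial condition we show, in a kinetic model of evaporation, that the transition occurs within 82\,ns. The fraction reaches 80\% within 108\,ns, with at least 390 condensed atoms. The transition is also reached at half of the density. We also discuss the requirements on the slit.
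\end{abstract}

\section{Introduction}
Positronium (Ps) consists of an electron and a positron, and its mass is only $m=1022\,\mathrm{keV}/c^2$. Its triplet ground state, \textit{ortho}-positronium, lives for $\tau=142$\,ns. A Bose-Einstein condensate of these atoms would be a macroscopic quantum state containing antimatter, and it could be the medium of a $\gamma$ ray laser\cite{Platzman,Avetissian}.

Bose-Einstein condensation (BEC) of a uniform ideal gas begins when the phase-space density
\begin{equation}
  D=n\lambda^3,\qquad \lambda=\left(\frac{2\pi\hbar^2}{mk_BT}\right)^{1/2},
\end{equation}
\centerline{$n$: Number density, $T$: Temperature, $\lambda$: Thermal de Broglie wavelength,}
\ \\
reaches $\zeta(3/2)=2.612$. The critical temperature $T_\mathrm{C}$ of Ps is 15\,K at $n=10^{18}\,\mathrm{/cm^3}$. Ps is created with an energy of nearly 1\,eV, so its energy must fall by about three orders of magnitude before it annihilates.

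Platzman and Mills suggested cooling by the walls of a cavity\cite{Platzman}. Shu \textit{et al.}\cite{Shu2016} found this too slow at low temperatures and added $1s$-$2p$ laser cooling. In their simulation, $4\times10^3$ atoms in a 100\,nm cube cross $T_\mathrm{C}$ after about 400\,ns, and more than 30\% of the survivors condense. We know of no better prediction for this number of atoms and this density. Laser cooling has since been demonstrated in one dimension\cite{AEgIS,Shu2024} and simulated in more detail\cite{Mendei,Shu2026}, but for dilute Ps in vacuum. Inside silica pores, excitation to $2p$ was found to cause annihilation and a very broad line\cite{Cooper,Shu2021}, which is a serious obstacle for the laser scheme. Two proposals without a laser need much larger sources: $10^5$ atoms at about $10^{20}\,\mathrm{/cm^3}$ in a helium bubble\cite{Mills}, or about $10^7$ atoms in a micron-sized cavity\cite{Asaro}.

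Ordinary atoms are condensed by forced evaporation\cite{Hess,Ketterle,Luiten}. Dense Ps collides thousands of times in its lifetime, which suits this method, but it has no permanent magnetic moment with which to make a trap of adjustable depth. In this article, we obtain such a depth from quantum confinement in a slit of variable width. Cooling by the energy filtering of narrow pores was proposed by Mullin and Kalechofsky for $^3$He with fixed pores\cite{Mullin}. Quantized channels for neutral atoms are also known\cite{Thywissen,Krinner,Papoular}, and the confinement energy of Ps in silica pores has been measured\cite{Crivelli}. What we add is forced evaporation of Ps by a moving slit, and bounds on its performance which include annihilation, Bose statistics and the finite collision rate.

\section{Setup}
\label{sc:Setup}
The initial condition is that of \cite{Shu2016}. A silica cavity at 1\,K has a cubic void of side $L=100$\,nm. At $t=0$ it holds $4\times10^3$ fully spin-polarized Ps atoms of 0.8\,eV, so that $n=4\times10^{18}\,\mathrm{/cm^3}$.

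We divide the cavity at its middle plane into two halves, which can be pulled apart by a distance $d(t)$. The void then has a volume $V=L^2(L+d)$ and is surrounded by a slit of perimeter $P=4L$, which leads to vacuum. An atom can pass the slit only if its energy exceeds
\begin{equation}
  E_\mathrm{th}=\frac{\pi^2\hbar^2}{2md^2}=0.188\,\mathrm{eV}\times\left(\frac{1\,\mathrm{nm}}{d}\right)^2 .
  \label{eq:Eth}
\end{equation}
Because Ps is light, widths of 1\,-\,14\,nm cover trap depths from 2200\,K to 11\,K. We write $\eta=E_\mathrm{th}/k_BT$, and call the atoms below and above $E_\mathrm{th}$ the bulk and the tail.

Besides annihilation, three processes are included:
\begin{itemize}
  \item Energy loss to the silica walls,
  \item Escape of tail atoms through the slit,
  \item Elastic $s$-wave scatterings, which thermalize the bulk and refill the tail.
\end{itemize}
The slit stays closed while the walls cool efficiently, and is then opened gradually.

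Our results are derived in the following model.
\begin{enumerate}
  \item The gas has the equation of state of a uniform ideal Bose gas, and the lifetime is $\tau$. The same assumptions are used for the condensate fraction in \cite{Shu2016}.
  \item The distribution depends only on energy, and the bulk is thermal. These are the usual approximations of evaporation theory\cite{Luiten}.
  \item The tail is not assumed to be thermal. It is the stationary solution of the kinetic equation, to first order in its population.
  \item The walls do not heat a gas which is warmer than they are. Their help is discarded once the slit is open.
\end{enumerate}

\section{Thermalization in the silica cavity}
\label{sc:Thermalization}
With the slit closed, the mean energy $E$ follows the classical model\cite{Nagashima} with the ``Best fit'' grain mass of \cite{Shu2016}:
\begin{equation}
  \frac{\mathrm{d}E}{\mathrm{d}t}=-\frac{2\sqrt{2mE}}{LM}\left(E-\frac32k_BT_\mathrm{w}\right),\qquad
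  M=\left(21+308\,e^{-E/0.16\,\mathrm{eV}}\right)\mathrm{a.m.u.}
\end{equation}
The wall temperature $T_\mathrm{w}=1$\,K changes the rate by at most 0.11\% for $E\ge0.12$\,eV. Without it the equation separates. With $E$ in eV, the time to cool from 0.8\,eV is
\begin{equation}
  t=\frac{42\left(E^{-1/2}-0.8^{-1/2}\right)+770\left[\Gamma(-\frac12,\frac{E}{0.16})-\Gamma(-\frac12,5)\right]}{9.20}\ \mathrm{ns},
  \label{eq:Wall}
\end{equation}
where $\Gamma(-\frac12,y)=2e^{-y}/\sqrt{y}-2\sqrt{\pi}\,\mathrm{erfc}\sqrt{y}$. For $E=0.12$\,eV the numerator is $74.3+237.3$, so this energy is reached within 34\,ns. Equation (\ref{eq:Wall}) needs 140\,ns to reach 300\,K, against 100\,ns in the simulation of \cite{Shu2016}, so it is the more cautious of the two.

We open the slit at 34\,ns. At this time $N=3148$ atoms remain and $D=0.0163$. The entropy per atom in units of $k_B$ is $s=\frac52-\ln D+O(D)=6.62$. We use $N\ge3140$ and $s\le6.63$ as the starting point.

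The scattering length of polarized Ps is $a=0.16$\,nm\cite{Ivanov}, and the cross section for identical bosons is $\sigma=8\pi a^2$. We define the collision rate as
\begin{equation}
  \nu=n\sigma\bar v,\qquad \bar v=\sqrt{8k_BT/\pi m}.
\end{equation}
At the opening, $\nu\tau\simeq4\times10^4$. The smaller value $\sigma=4\pi a^2$ adopted in \cite{Shu2016} is examined in case C below.

\section{Evaporative Cooling}
\subsection{The evaluation of evaporative cooling}
Let $z$ be the fugacity. We write the energy of a tail atom as $(\eta+x)k_BT$ and the occupation of its state as $ze^{-\eta-x}\varphi(x)$. A thermal tail has $\varphi=1$.

The open channels of the slit are the waves along its perimeter whose wave number is smaller in magnitude than $\sqrt{2mk_BTx}/\hbar$. Their number is $(2/\sqrt\pi)(P/\lambda)\sqrt{x}$. By the Landauer formula, each channel carries a current $\mathcal{T}\,\mathrm{d}E/2\pi\hbar$ times the occupation, where $\mathcal T$ is the transmission. Since $k_BT/2\pi\hbar=\hbar/m\lambda^2$, the number of atoms leaving per unit time in $\mathrm{d}x$ is
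\begin{equation}
  \frac{V}{\lambda^3}\,ze^{-\eta-x}\,w(x)\varphi(x)\,\mathrm{d}x,\qquad
  w(x)=\frac{2}{\sqrt\pi}\Gamma_0\sqrt{x},\qquad
  \Gamma_0=\mathcal{T}\frac{\hbar P}{mV}.
  \label{eq:Slit}
\end{equation}
The rate $\Gamma_0$ does not depend on temperature, which is the main advantage of the slit. For $\mathcal T=1$ and $V=L^3$ it is $2.3\times10^{10}\,\mathrm{s^{-1}}$, or $\Gamma_0\tau=3288$. Higher transverse modes open at $4E_\mathrm{th}$. They only increase $w$, and we omit them.

The total energy is $U=\frac32\theta Nk_BT$, which defines $\theta$. This factor is 1 for a classical gas and 0.514 at $T_\mathrm{C}$. The enthalpy per atom is $\frac52\theta k_BT$, so the first law at pressure $p$ reads
\begin{equation}
  Nk_BT\,\mathrm{d}s=\mathrm{d}U+p\,\mathrm{d}V-\tfrac52\theta k_BT\,\mathrm{d}N .
\end{equation}
The slow motion of the halves contributes $-p\,\mathrm{d}V$ to $\mathrm{d}U$ and leaves $s$ unchanged. An annihilation removes $\frac32\theta k_BT$ on average, and an escape removes $(\eta+x)k_BT$. Therefore
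\begin{gather}
  \tau\frac{\mathrm{d}\ln N}{\mathrm{d}t}=-1-r_0,\qquad
  \tau\frac{\mathrm{d}s}{\mathrm{d}t}\le\theta-\left(\eta-\tfrac52\theta\right)r_0-r_1,
  \label{eq:Balance}\\
  r_i=\tau\frac{z}{D}e^{-\eta}K_i,\qquad K_i=\int_0^\infty x^ie^{-x}w(x)\varphi(x)\,\mathrm{d}x .
\end{gather}
\centerline{$r_0$: Escape rate per atom in units of $1/\tau$,}
\centerline{$r_1$: The same rate weighted by the excess energy $x$.}
\ \\
The inequality comes from discarding the cooling by the walls.

A simple limit shows how to choose $\eta$. For a classical gas with a thermal tail, $K_0=\Gamma_0$ and $K_1=\frac32\Gamma_0$. The efficiency $\gamma=\mathrm{d}s/\mathrm{d}\ln N$ is then given by $\gamma+1=\eta/(1+e^\eta/\Gamma_0\tau)$. It is largest when $(\eta-1)e^\eta=\Gamma_0\tau$, which gives $\eta=6.4$ and $\gamma=4.4$. We extend this choice to a degenerate gas by opening the slit so that
\begin{equation}
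  \eta=\eta_0+\tfrac52\theta,\qquad\text{that is,}\qquad E_\mathrm{th}=\eta_0k_BT+\frac{5U}{3N},
  \label{eq:Ramp}
\end{equation}
with $\eta_0=4$ unless stated otherwise.

The real tail is depleted, because collisions refill it at a finite rate. In the appendix we derive from the kinetic equation that
\begin{equation}
  K_i\ge\left(\frac{\alpha_i}{\Gamma_0}+\frac{\beta_i}{\nu}\right)^{-1},\qquad i=0,1.
  \label{eq:Series}
\end{equation}
The slit and the collisions thus act at worst as two resistances in series. The constants are listed in Table \ref{tb:Constants}, where any row with $B\le\eta-\frac32\theta=\eta_0+\theta$ may be used. The bound holds both above and below $T_\mathrm{C}$.

\begin{table}[h]
  \centering
  \caption{The constants in Eq. (\ref{eq:Series}), rounded upward.}
  \begin{tabular}{cccccl}
    \hline
    $B$ & $\alpha_0$ & $\beta_0$ & $\alpha_1$ & $\beta_1$ & Used for\\
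    \hline\hline
    4.5 & 1.135 & 0.357 & 0.895 & 0.432 & $\eta_0=4$, $T\ge T_\mathrm{C}$\\
    4.0 & 1.175 & 0.414 & 0.968 & 0.524 & $\eta_0=4$, $T<T_\mathrm{C}$\\
    3.5 & 1.233 & 0.491 & 1.077 & 0.661 & $\eta_0=3$, $T\ge T_\mathrm{C}$\\
    3.0 & 1.318 & 0.603 & 1.244 & 0.879 & $\eta_0=3$, $T<T_\mathrm{C}$\\
    \hline
  \end{tabular}
  \label{tb:Constants}
\end{table}

With $\chi=(z/D)e^{-5\theta/2}$, Eqs. (\ref{eq:Ramp}) and (\ref{eq:Series}) give
\begin{equation}
  r_i\ge\frac{\chi\,e^{-\eta_0}}{\alpha_i/\Gamma_0\tau+\beta_i/\nu\tau}.
  \label{eq:r}
\end{equation}
For any constant $\gamma$, Eq. (\ref{eq:Balance}) gives
\begin{equation}
  \tau\frac{\mathrm{d}}{\mathrm{d}t}\left(\gamma\ln N-s\right)\ge(\eta_0-\gamma)r_0+r_1-\gamma-\theta .
\end{equation}
Suppose that $r_i\ge\underline r_i$ and $\theta\le\bar\theta$ during some interval, and choose $\gamma>0$ with
\begin{equation}
  \gamma\le\min\left(\eta_0,\ \frac{G}{1+\underline r_0}\right),\qquad G=\eta_0\underline r_0+\underline r_1-\bar\theta .
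  \label{eq:Gamma}
\end{equation}
Then $\gamma\ln N-s$ cannot decrease, and $\tau\,\mathrm{d}s/\mathrm{d}t\le-G$. A reduction of the entropy by $\Delta s$ therefore has a bounded cost in atoms and in time:
\begin{equation}
  N_\mathrm{after}\ge N_\mathrm{before}\,e^{-\Delta s/\gamma},\qquad \Delta t\le\frac{\tau\,\Delta s}{G}.
  \label{eq:Step}
\end{equation}

The transition occurs at $s=1.2838$, and below it the condensate fraction is $R_C=1-s/1.2838$. We divide the cooling into ten intervals and apply Eq. (\ref{eq:Step}) to each, as detailed in the appendix. Table \ref{tb:A} shows the result for the setup of section \ref{sc:Setup} with $\mathcal T=1$, which we call case A.

\begin{table}[h]
  \centering
  \caption{Case A, starting from $N=3140$ and $s=6.63$ at 34\,ns. The gas reaches state $j$ no later than $t_j$, with at least $N_j$ atoms. Within the interval, $d_j$ is an upper bound on the width, and $T_j$, $\nu\tau$ and $\underline r_i$ are lower bounds.}
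  \begin{tabular}{clrrrrrrrr}
    \hline
    $j$ & State & $d_j$ (nm) & $T_j$ (K) & $\nu\tau$ & $\underline r_0$ & $\underline r_1$ & $\gamma_j$ & $N_j$ & $t_j$ (ns)\\
    \hline\hline
    1 & $z=0.1$ & 1.4 & 194 & 10760 & 3.910 & 4.740 & 3.94 & 1950 & 48\\
    2 & $z=0.3$ & 2.3 & 71 & 4690 & 3.526 & 4.085 & 3.79 & 1419 & 58\\
    3 & $z=0.5$ & 3.0 & 41 & 3000 & 3.261 & 3.649 & 3.69 & 1193 & 64\\
    4 & $z=0.75$ & 4.0 & 24 & 1920 & 2.914 & 3.126 & 3.54 & 997 & 70\\
    5 & $z=0.9$ & 5.0 & 18 & 1430 & 2.722 & 2.836 & 3.46 & 885 & 75\\
    6 & $T=T_\mathrm{C}$ & 6.5 & 11.4 & 944 & 2.343 & 2.339 & 3.28 & 740 & 82\\
    7 & $R_C=0.3$ & 8.0 & 8.2 & 695 & 1.977 & 1.811 & 3.08 & 652 & 88\\
    8 & $R_C=0.5$ & 9.0 & 6.1 & 544 & 1.603 & 1.437 & 2.87 & 596 & 93\\
    9 & $R_C=0.7$ & 12.0 & 3.9 & 380 & 0.959 & 0.836 & 2.24 & 531 & 102\\
    10 & $R_C=0.8$ & 14.0 & 2.8 & 292 & 0.594 & 0.509 & 1.70 & 492 & 108\\
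    \hline
  \end{tabular}
  \label{tb:A}
\end{table}

The transition is reached within 82\,ns with at least 740 atoms. This is about five times earlier than with the laser of \cite{Shu2016}. Within 108\,ns, 80\% of the atoms are condensed, and the condensate holds at least $0.8\times492>390$ atoms. In the laser scheme, fewer than 980 atoms would survive to 400\,ns even if the lifetime were doubled from the start, so a fraction of 30\% there means fewer than 300 atoms. Although evaporation throws atoms away, it avoids most of the annihilation.

Two less favourable cases are shown in Table \ref{tb:BC}. In case B the initial density is halved. The transition still occurs within 115\,ns, and $R_C=0.3$ is reached within 139\,ns. For comparison, any fraction below 50\% vanishes when the density is halved at a fixed temperature.

Case C starts from the full density but has three handicaps at once. The transmission is $\mathcal T=1/2$ and the cross section is $4\pi a^2$. In addition, the slit is opened only at 100\,ns and 300\,K, the state reported in \cite{Shu2016}, so that no width between zero and 1.1\,nm has to be controlled. The transition occurs within 160\,ns, and $R_C=0.5$ is reached within 197\,ns.

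\begin{table}[h]
  \centering
  \caption{Cases B and C, with the states $j$ of Table \ref{tb:A}. Case B starts from $N=1570$ and $s=7.32$ at 34\,ns, with $\eta_0=4$ for $j\le2$ and $\eta_0=3$ afterwards. Case C starts from $N=1970$ and $s=5.39$ at 100\,ns, with $\eta_0=3$.}
  \begin{tabular}{c|rrrr|rrrr}
    \hline
     & \multicolumn{4}{c|}{Case B} & \multicolumn{4}{c}{Case C}\\
    $j$ & $d_j$ (nm) & $\gamma_j$ & $N_j$ & $t_j$ (ns) & $d_j$ (nm) & $\gamma_j$ & $N_j$ & $t_j$ (ns)\\
    \hline\hline
    1 & 2.0 & 3.66 & 779 & 58 & 2.0 & 3.00 & 1595 & 106\\
    2 & 3.5 & 3.23 & 536 & 74 & 3.0 & 2.94 & 1059 & 118\\
    3 & 5.0 & 2.89 & 429 & 80 & 4.0 & 2.77 & 840 & 125\\
    4 & 6.5 & 2.58 & 335 & 89 & 5.0 & 2.53 & 654 & 135\\
    5 & 8.0 & 2.36 & 281 & 97 & 6.5 & 2.36 & 549 & 143\\
    6 & 11.0 & 1.88 & 205 & 115 & 8.5 & 2.00 & 409 & 160\\
    7 & 14.0 & 1.30 & 152 & 139 & 11.0 & 1.54 & 318 & 178\\
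    8 & & & & & 14.0 & 1.17 & 255 & 197\\
    \hline
  \end{tabular}
  \label{tb:BC}
\end{table}

The tables are bounds within the model, and the accuracy of the model itself can only be estimated. In case A there are more than 290 collisions per lifetime even at the end, when $s$ changes by only a few units per lifetime. This supports a thermal bulk. The tail holds less than 1\% of the atoms and at most about 10\% of the energy, so its depletion shifts the final $R_C$ by about 0.01. The lowest excitation energy of the cavity is 0.65\,K, and the final mean-field energy is about 0.4\,K. We stop at $R_C=0.8$ because these would not be small compared with $T$ at larger fractions. The finite size also rounds the transition, most strongly in case B.

\subsection{Implementation of the slit}
In case A the two halves must separate from 0.6\,nm to about 13\,nm in some 70\,ns, a mean speed of about 0.2\,m/s. The function $d(t)$ is fixed in advance by the model and Eq. (\ref{eq:Ramp}), so a waveform synchronized with the positron bunch can drive a piezoelectric actuator. A cracked bridge of the kind used in break junctions\cite{Ruitenbeek} is a possible structure, because its two faces match each other. We have not designed such a device, and its motion in this short time is the main technical task.

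The slit should satisfy the following conditions.
\begin{itemize}
  \item Its entrance should be rounded, so that open channels are transmitted with little reflection\cite{Glazman}. Case C shows that a transmission of one half is tolerable.
  \item Its narrow part should be several times longer than $d$. For a length of $5d$, tunnelling at an energy $E<E_\mathrm{th}$ is suppressed by about $\exp(-10\pi\sqrt{1-E/E_\mathrm{th}})$.
  \item It should widen into vacuum, so that atoms do not return. The inner walls of the void should be irregular enough to randomize the directions of the atoms.
  \item Its width should be uniform along the perimeter to a few percent, since a variation $\delta d$ changes $\eta$ by $2\eta\,\delta d/d$.
\end{itemize}
The finite height of the silica barrier and the van der Waals attraction modify Eq. (\ref{eq:Eth}), especially below 1\,nm. They require a calibration of $E_\mathrm{th}(d)$. The escape rate (\ref{eq:Slit}) is not affected, because it uses only the value of the threshold and the free motion along the slit.

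\section{The Roadmap for Ps BEC}
Three steps are needed. The first is to measure the threshold and the transmission of fixed slits, which can be done with dilute Ps. The second is to build the moving slit and to confirm that cold Ps in the $1s$ state does not stick to the walls. Indications of surface trapping have been reported\cite{Cooper,Asaro}, and this effect is included neither here nor in \cite{Shu2016}. The third is to load a few thousand polarized atoms into one void, a requirement which our method shares with the laser scheme.

The escaping atoms also provide a diagnostic. Their energies lie just above $E_\mathrm{th}$, with a spread of the order of $k_BT$, so their time of flight would follow the cooling.

\section*{Appendix}
This appendix derives Eq. (\ref{eq:Series}) and explains how to check the tables. Energies $\epsilon$ are in units of $k_BT$. The occupation in the bulk is $f(\epsilon)=1/(z^{-1}e^\epsilon-1)$. The bracket $\langle\cdots\rangle$ is the average over the energy $\epsilon_2$ of an atom of the gas, including condensed atoms at $\epsilon_2=0$. Thus $\langle\epsilon_2\rangle=\frac32\theta$.

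\begin{description}
\item[The kinetic equation for the tail]\mbox{}\\
Consider an atom of energy $\epsilon_1$ and partners of density $\mathrm{d}n_2$ at energy $\epsilon_2$. For isotropic $s$-wave scattering, the rate of collisions into final energies $\epsilon_3$ and $\epsilon_4=\epsilon_1+\epsilon_2-\epsilon_3$ is\cite{Luiten}
\begin{equation}
  \sigma\sqrt{\frac{2k_BT}{m}}\;\frac{\min_k\sqrt{\epsilon_k}}{\sqrt{\epsilon_1\epsilon_2}}\;\mathrm{d}n_2\,\mathrm{d}\epsilon_3,
\end{equation}
multiplied by the Bose factors of the final states. The number of states in $\mathrm{d}\epsilon_1$ is $(V/\lambda^3)(2/\sqrt\pi)\sqrt{\epsilon_1}\,\mathrm{d}\epsilon_1$. When $\epsilon_2$ is the smallest of the four energies, the product of the two is $(V/\lambda^3)\sigma\bar v\,\mathrm{d}n_2\,\mathrm{d}\epsilon_1\mathrm{d}\epsilon_3$.

To first order in the tail population, we keep collisions with at most one tail atom before and at most one after, and we drop the Bose factors of tail states. A tail atom at $\epsilon_1=\eta+x$ can then lose energy in two ways. In both, $\epsilon_2$ is the smallest energy.

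First, both atoms can end in the bulk. This requires $x+\epsilon_2<\epsilon_3<\eta$, and its coefficient is
\begin{equation}
  b(x)=\nu\left\langle\int_{x+\epsilon_2}^{\eta}\bigl[1+f(\epsilon_3)\bigr]\bigl[1+f(\eta+x+\epsilon_2-\epsilon_3)\bigr]\,\mathrm{d}\epsilon_3\right\rangle,
\end{equation}
where the integral is zero if $x+\epsilon_2>\eta$. Second, either of the outgoing atoms can remain in the tail at $y<x$. Its coefficient is $\kappa(x,y)=F(x-y)$, with
\begin{equation}
  F(\Delta)=2\nu\Bigl\langle\bigl[1+f(\epsilon_2+\Delta)\bigr]\,\Theta(\eta-\epsilon_2-\Delta)\Bigr\rangle
\end{equation}
and $\Theta$ the step function. The bulk is thermal, so the reverse processes follow from detailed balance. In particular $\kappa(x,y)=e^{x-y}F(y-x)$ for $y>x$, and $e^{-x}\kappa(x,y)$ is symmetric. After division by $(V/\lambda^3)ze^{-\eta-x}$, the stationary balance of the tail is
\begin{equation}
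  b(x)\bigl[1-\varphi(x)\bigr]-w(x)\varphi(x)+\int_0^\infty\kappa(x,y)\bigl[\varphi(y)-\varphi(x)\bigr]\mathrm{d}y=0 .
  \label{eq:Tail}
\end{equation}

Both $b$ and $F$ are non-increasing, since $f$ decreases and the allowed ranges shrink. Hence $\kappa(x,y)$ does not decrease when $x$ approaches $y$ from either side. Dropping the Bose factors and using Jensen's inequality, we also have
\begin{equation}
  b(x)\ge\nu\bigl\langle(\eta-x-\epsilon_2)_+\bigr\rangle\ge\nu(B-x)_+\qquad\text{for } B\le\eta-\tfrac32\theta,
  \label{eq:b}
\end{equation}
where $(y)_+=\max(y,0)$. With a condensate, $f$ is singular at zero energy, and we cap it at a large value. None of the bounds depends on the cap.

\item[Monotonicity of the depletion]\mbox{}\\
Equation (\ref{eq:Tail}) expresses $\varphi(x)$ as a weighted mean of 1, 0 and the values $\varphi(y)$, with weights $b$, $w$ and $\kappa$. The bounded solution is therefore continuous and satisfies $0\le\varphi\le1$. It tends to zero at large $x$, where $b=0$ and $w$ grows while $\int\kappa\,\mathrm{d}y$ stays bounded.

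We show that $\varphi$ is non-increasing. Otherwise $\varphi(x')-\varphi(x)$ has a positive maximum over the pairs $x<x'$. At a maximizing pair,
\begin{equation}
  \varphi(y)\ge\varphi(x)\ \text{ for all } y<x',\qquad \varphi(y)\le\varphi(x')\ \text{ for all } y>x .
\end{equation}
Compare the left side of Eq. (\ref{eq:Tail}) at $x'$ with that at $x$.
\begin{itemize}
  \item For $y<x$ we have $\kappa(x',y)\le\kappa(x,y)$ and $\varphi(y)\ge\varphi(x)$. So the integrand at $x'$ is at most $\kappa(x',y)[\varphi(y)-\varphi(x)]$, which is at most the integrand at $x$.
  \item For $x<y<x'$ the integrand is non-positive at $x'$ and non-negative at $x$.
  \item For $y>x'$ we have $\kappa(x',y)\ge\kappa(x,y)$ and $\varphi(y)\le\varphi(x')$. So the integrand at $x'$ is at most $\kappa(x,y)[\varphi(y)-\varphi(x')]$, which is at most the integrand at $x$.
  \item The term $b(1-\varphi)$ is not larger at $x'$, and $-w\varphi$ is strictly smaller.
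\end{itemize}
The left side is thus strictly smaller at $x'$ than at $x$. This is a contradiction, since both are zero.

\item[The lower bound on the currents]\mbox{}\\
Let $\psi(x)=x^iw/(w+b)$, which is non-decreasing for $i=0,1$. We multiply Eq. (\ref{eq:Tail}) by $e^{-x}\psi$ and integrate. By the symmetry of $e^{-x}\kappa$,
\begin{equation}
  K_i=\int_0^\infty x^ie^{-x}\frac{wb}{w+b}\,\mathrm{d}x-\frac12\iint e^{-x}\kappa(x,y)\bigl[\psi(y)-\psi(x)\bigr]\bigl[\varphi(y)-\varphi(x)\bigr]\mathrm{d}x\,\mathrm{d}y .
\end{equation}
The double integral is non-positive, because $\psi$ and $\varphi$ vary in opposite directions. With Eq. (\ref{eq:b}) this gives
\begin{equation}
  K_i\ge\int_0^Bx^ie^{-x}k(x)\,\mathrm{d}x,\qquad \frac1{k(x)}=\frac{\sqrt\pi}{2\Gamma_0\sqrt x}+\frac1{\nu(B-x)} .
\end{equation}
For $h(x)=\sqrt x\,(B-x)$, the Cauchy-Schwarz inequality on $(0,B)$ is
\begin{equation}
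  \left(\int x^ie^{-x}h\,\mathrm{d}x\right)^2\le\int x^ie^{-x}k\,\mathrm{d}x\int x^ie^{-x}\frac{h^2}{k}\,\mathrm{d}x .
\end{equation}
Equation (\ref{eq:Series}) follows, with
\begin{equation}
  \alpha_i=\frac{\sqrt\pi}{2}\frac{I(i+\frac12,2)}{I(i+\frac12,1)^2},\qquad
  \beta_i=\frac{I(i+1,1)}{I(i+\frac12,1)^2},\qquad
  I(q,l)=\int_0^Bx^q(B-x)^le^{-x}\,\mathrm{d}x .
\end{equation}
The integrals are sums of incomplete gamma functions. For example, $B=4.5$ gives $I(\frac12,1)=2.6869$, $I(\frac12,2)=9.2449$ and $I(1,1)=2.5722$.

\item[Thermodynamic functions]\mbox{}\\
With $g_q(z)=\sum_{l\ge1}z^l/l^q$, the normal gas has\cite{Pathria}
\begin{equation}
  D=g_{3/2},\qquad \theta=g_{5/2}/g_{3/2},\qquad s=\tfrac52\theta-\ln z .
\end{equation}
As $z$ grows, $D$ increases. Both $\theta$ and $s$ decrease, because $g_{3/2}^2\le g_{1/2}g_{5/2}$. The heat capacity is $C_V/Nk_B=\frac{15}{4}\theta-\frac94g_{3/2}/g_{1/2}$, and it exceeds $\frac32$ for $T\ge T_\mathrm{C}$\cite{Pathria}. Hence
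\begin{equation}
  \frac{\mathrm{d}\ln\chi}{\mathrm{d}\ln z}=\frac{2g_{1/2}}{3g_{3/2}}\left(\frac{C_V}{Nk_B}-\frac32\right)\ge0 .
\end{equation}
Below $T_\mathrm{C}$ we have $z=1$, $D=2.6124/(1-R_C)$, $\theta=0.5135(1-R_C)$ and $s=\frac52\theta$. There $\chi\propto se^{-s}$ has a single maximum. In every interval, the smallest $\chi$ is therefore found at one of its two ends. The values are collected in Table \ref{tb:States}.

\begin{table}[h]
  \centering
  \caption{The states which delimit the intervals. $D$ and $\theta$ are rounded upward and $\chi$ downward. The row $j=0$ gives the classical limits.}
  \begin{tabular}{clrrrr}
    \hline
    $j$ & State & $s_j$ & $D_j$ & $\theta_j$ & $\chi_j$\\
    \hline\hline
    0 & Opening & & & 1 & 0.0820\\
    1 & $z=0.1$ & 4.7567 & 0.1038 & 0.982 & 0.0828\\
    2 & $z=0.3$ & 3.5535 & 0.3384 & 0.940 & 0.0846\\
    3 & $z=0.5$ & 2.9137 & 0.6249 & 0.889 & 0.0868\\
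    4 & $z=0.75$ & 2.2807 & 1.123 & 0.798 & 0.0910\\
    5 & $z=0.9$ & 1.8691 & 1.615 & 0.706 & 0.0955\\
    6 & $T=T_\mathrm{C}$ & 1.2838 & 2.613 & 0.514 & 0.1060\\
    7 & $R_C=0.3$ & 0.8986 & 3.732 & 0.360 & 0.1090\\
    8 & $R_C=0.5$ & 0.6419 & 5.225 & 0.257 & 0.1007\\
    9 & $R_C=0.7$ & 0.3851 & 8.708 & 0.155 & 0.0781\\
    10 & $R_C=0.8$ & 0.2568 & 13.07 & 0.103 & 0.0592\\
    \hline
  \end{tabular}
  \label{tb:States}
\end{table}

\item[Verification of the tables]\mbox{}\\
In interval $j$ we have $D\le D_j$, $\theta\le\theta_{j-1}$ and $\chi\ge\min(\chi_{j-1},\chi_j)$. Put $u_j=1+d_j/L$. As long as $N\ge N_j$ and $d\le d_j$,
\begin{equation}
  T\ge T_j=0.2778\,\mathrm{K}\left(\frac{N_j}{u_jD_j}\right)^{2/3},\qquad
  \nu\tau\ge0.2115\,\frac{(N_j/u_j)^{4/3}}{D_j^{1/3}},\qquad
  \Gamma_0\tau\ge\frac{3280}{u_j}.
\end{equation}
The last two bounds are halved in case C. Inserting these values into Eq. (\ref{eq:r}) gives $\underline r_0$ and $\underline r_1$. Every row of Tables \ref{tb:A} and \ref{tb:BC} satisfies Eq. (\ref{eq:Gamma}) with $\bar\theta=\theta_{j-1}$, together with
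\begin{equation}
  N_j<N_{j-1}e^{-(s_{j-1}-s_j)/\gamma_j},\qquad
  \frac{46.71\,\mathrm{nm}}{\sqrt{(\eta_0+\frac52\theta_j)\,T_j/\mathrm{K}}}<d_j .
\end{equation}
The first inequality and Eq. (\ref{eq:Step}) keep $N$ strictly above $N_j$. The second and Eq. (\ref{eq:Eth}) keep $d$ strictly below $d_j$. By continuity, neither condition can fail before $s$ reaches $s_j$. The time $t_j$ is the opening time plus the sum of $\tau(s_{l-1}-s_l)/G_l$ over $l\le j$, rounded upward at the end. All $T_j$ exceed the wall temperature, as assumption (iv) requires.

As an example, take $j=6$ in case A. Here $u_6=1.065$ and $N_6=740$ give $T_6=11.49$\,K and $\nu\tau=945$. With $\chi=0.0955$ we obtain $\underline r_0=2.343$, $\underline r_1=2.339$ and $G=11.005$, so $G/(1+\underline r_0)=3.29>\gamma_6$. Finally $885\,e^{-0.5853/3.28}=740.4$, the width is at most 6.0\,nm, and the interval lasts at most 7.6\,ns.
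\end{description}

\end{document}
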